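\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lhat}{\hat{\lambda}}
\newcommand{\Zli}{Z^{\mathrm{li}}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\et}{\quad\text{and}\quad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

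\begin{document}

\title[Rational approximation on intersections of quadrics]
{Rational approximation to real points\\ on intersections of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J13; Secondary 11D72, 11J82}

\begin{abstract}
Po\"els and Roy found the largest exponent of uniform rational
approximation on a quadratic hypersurface of $\bP^n(\bR)$ defined over
$\bQ$. We extend their theorem to higher codimension. Let $Z$ be a smooth
complete intersection of $r\ge2$ rational quadrics with real points, where
$n$ is large in terms of $r$. If $Z$ contains no rational line, the
exponents of its points with $\bQ$-linearly independent coordinates fill
exactly the interval $[1/n,1/2]$. Otherwise they fill $[1/n,1]$, under a
genericity condition which is automatic for $r=2$. The upper bound holds for
all $n\ge3$, needs no smoothness, and extends to every degree: two
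independent forms of degree $d$ whose common rational lines lie in finitely
many rational hyperplanes allow no exponent above $1-1/d$. This is optimal
for each $d$.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial relations over $\bQ$ among the coordinates of a point
$\xi\in\bP^n(\bR)$ limit how well $\xi$ can be approximated by rational
points at all scales. The relevant quantity is the exponent $\lhat(\xi)$ of
uniform rational approximation, defined in Section \ref{sec:results}. We use
the notation of \cite{PR}. Given $Z\subseteq\bP^n(\bR)$, we write $\Zli$ for
the set of its points with $\bQ$-linearly independent coordinates. The
exponent of such a point lies in $[1/n,1]$, and the problem is to compute
\[
 \lhat(Z)=\sup\{\lhat(\xi)\,;\,\xi\in\Zli\}
\]
or, better, the \emph{spectrum} $\{\lhat(\xi)\,;\,\xi\in\Zli\}$ of $Z$.

For a quadratic hypersurface $Z$ defined over $\bQ$ with $\Zli\ne\emptyset$,
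the number $\lhat(Z)$ was computed by Po\"els and Roy
\cite[Theorem 1.1]{PR}, after work of Davenport and Schmidt \cite{DS}, Roy
\cite{Rconic}, and Kleinbock and Moshchevitin \cite{KM}. It is $1$ when the
Witt index over $\bQ$ is at least $2$. For a smooth quadric, this means that
$Z$ contains a \emph{rational line}, that is, a projective line defined over
$\bQ$. In the other case it is $1/\rho_n$, where $\rho_n\in(1,2)$ satisfies
$\rho_n^n=\rho_n^{n-1}+\cdots+\rho_n+1$, and only countably many points
reach this value. Po\"els \cite{P} then gave a criterion, in terms of
rational lines, for a set of any codimension to have $\lhat(Z)=1$. For a
proper subvariety of a quadric without rational lines, these results give
only the inequality $\lhat(Z)\le1/\rho_n$.

Our first theorem extends the theorem of Po\"els and Roy to any number of
quadrics. We say that quadratic forms $q_1,\dots,q_r$ define a \emph{smooth
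complete intersection} if their differentials are linearly independent at
each of their non-trivial common complex zeros. The lines on this variety
are parametrized by its \emph{Fano scheme}. The latter is always smooth when
$r=2$ \cite[Theorem 2.6]{Reid}. For any $r$, it is smooth when
$(q_1,\dots,q_r)$ avoids a proper Zariski closed set
\cite[Th\'eor\`eme 2.1]{DM}.

\begin{theorem}
\label{thm:quadrics}
Let $Z\subseteq\bP^n(\bR)$ be the set of real points of a smooth complete
intersection of $r\ge2$ quadrics defined over $\bQ$. Suppose that
$Z\neq\emptyset$, that $n\ge11$ if $r=2$, and that $n\ge2r^2+5r$ if $r\ge3$.
\begin{itemize}
\item[(i)] If $Z$ contains no rational line, then $\lhat(Z)=1/2$ and the
spectrum of $Z$ is $[1/n,1/2]$.
\item[(ii)] If $Z$ contains a rational line and its Fano scheme is smooth,
then $\lhat(Z)=1$ and the spectrum of $Z$ is $[1/n,1]$.
\end{itemize}
In both cases, every number in the spectrum is the exponent of uncountably
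many points of $\Zli$.
\end{theorem}

So the Pisot number $\rho_n$ and the countability of the set of maximal
points both disappear once there is a second equation. The main point is the
upper bound in (i). It is the case $d=2$ of a statement which requires
neither smoothness nor a large dimension.

\begin{theorem}
\label{thm:degree}
Let $n\ge3$ and $d\ge2$. Let $Z\subseteq\bP^n(\bR)$ be the set of common
zeros of $r\ge2$ linearly independent forms of degree $d$ with rational
coefficients. Suppose that the rational lines of $Z$, if any, lie in a
finite union of rational hyperplanes. Then
\[
 \lhat(\xi)\le 1-\frac1d\quad\text{for each $\xi\in\Zli$.}
\]
For every $d\ge2$ and $r\ge2$, there is such a set $Z$, with $n=r(d+1)$, on
which equality holds at uncountably many points.
\end{theorem}

Forms of lower degree may be multiplied by monomials. So, among algebraic
sets with no rational line that are defined by equations of degree at most
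$d$, the theorem leaves out only the hypersurfaces of degree $d$. For $d=2$,
the bound is attained in each dimension $n\ge4$ by a product of two spheres
(Corollary \ref{cor:spheres}). For example, the torus
$t_1^2+t_2^2=t_3^2+t_4^2=t_0^2$ has spectrum $[1/4,1/2]$, whereas
\cite{KM,PR} give the upper bound $1/\rho_4=0.5187\ldots$. For $n=3$, the
bound $1/2$ was proved for the twisted cubic in \cite{DS}, and later lowered
for that curve in \cite{Rcube}. Theorem \ref{thm:degree} shows that $1/2$ is
also an upper bound on quartic curves of genus one.

We also obtain new information in the setting of \cite{PR}.

\begin{cor}
\label{cor:unique}
Let $n\ge3$ and let $Z\subseteq\bP^n(\bR)$ be defined by a rational
quadratic form $q$ of Witt index at most $1$. If $\xi\in\Zli$ has
$\lhat(\xi)>1/2$, then every rational quadratic form vanishing at $\xi$ is a
multiple of $q$. This applies in particular to the points of exponent
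$1/\rho_n$.
\end{cor}

One would like to know whether the bound $1-1/d$ also holds for a single
form of degree $d\ge3$. We do not settle this. Kleinbock and Moshchevitin
\cite[Theorem 1a]{KM} prove a slightly larger bound on the graph of a form
of degree $d$ without non-trivial rational zeros. For a form in $d$
variables, their bound is less than $1-1/d+(d-1)^{-d-1}$. Theorem
\ref{thm:norm} below shows that it cannot be lowered beyond $1-1/d$. For
what is known on the plane curve $(1:t:t^3)$, see \cite{LR,Mo}.

\section{Main result and notation}
\label{sec:results}

We use the Euclidean norms on $\bR^{n+1}$ and on its exterior powers. We
write $[\ux]$ for the projective class of a non-zero vector $\ux$, and
$\Span{\ux,\uy,\dots}$ for a linear span. The formula
$\dist([\ux],[\uy])=\|\ux\wedge\uy\|/(\|\ux\|\,\|\uy\|)$ defines a metric on
$\bP^n(\bR)$. For $\xi\in\bP^n(\bR)$ and $X\ge1$, put
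\begin{align*}
 D_\xi(\ux)&=\|\ux\|\dist(\xi,[\ux]),\\
 \cD_\xi(X)&=\min\{D_\xi(\ux)\,;\,\ux\in\bZ^{n+1},\ 0<\|\ux\|\le X\}.
\end{align*}
Then $\lhat(\xi)$ is the supremum of the numbers $\lambda$ for which
$X^\lambda\cD_\xi(X)$ is bounded.

Suppose that $\xi$ has $\bQ$-linearly independent coordinates. Then
$\cD_\xi$ is a positive step function which decreases to $0$. As in
\cite{DS}, we choose a sequence of \emph{minimal points} $(\uz_i)_{i\ge1}$
in $\bZ^{n+1}$. This means that $\|\uz_i\|$ is strictly increasing, that
$D_\xi(\uz_i)$ is strictly decreasing, and that
\[
 \cD_\xi(X)=D_\xi(\uz_i)\quad\text{for }\|\uz_i\|\le X<\|\uz_{i+1}\|.
\]
These points are primitive and pairwise linearly independent, and $[\uz_i]$
tends to $\xi$. Every tail of the sequence spans $\bR^{n+1}$, because $\xi$
lies in no rational hyperplane. Our main result is the following.

\begin{theorem}
\label{thm:main}
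Let $n\ge3$ and $d\ge2$. Let $\xi\in\bP^n(\bR)$ have $\bQ$-linearly
independent coordinates, and let $I$ be the space of rational forms of
degree $d$ which vanish at $\xi$. If $\dim_\bQ I\ge2$, then at least one of
the following holds:
\begin{itemize}
\item[(i)] $\limsup_{X\to\infty}X^{1-1/d}\,\cD_\xi(X)>0$;
\item[(ii)] all forms of $I$ vanish on $\Span{\uz_i,\uz_{i+1}}$ for each
large $i$.
\end{itemize}
\end{theorem}

In the situation of Theorem \ref{thm:degree}, Property (ii) would put the
points $[\uz_i]$ with large $i$ in a finite union of rational hyperplanes,
and so their limit $\xi$ as well. Thus (i) holds and $\lhat(\xi)\le1-1/d$.

To deduce Corollary \ref{cor:unique}, suppose that it fails for $\xi$. Then
(ii) holds with $d=2$. Let $W$ be the kernel of $q$. For large $i$ we have
$\uz_i\notin W$, so $W+\Span{\uz_i}$ is a maximal totally isotropic rational
subspace. As $q$ vanishes on $W+\Span{\uz_i,\uz_{i+1}}$, we get
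$\uz_{i+1}\in W+\Span{\uz_i}$. Hence a tail of the sequence lies in a proper
subspace, which is impossible.

The next two results supply the remaining assertions of Theorems
\ref{thm:quadrics} and \ref{thm:degree}.

\begin{theorem}
\label{thm:exist}
Let $Z$, $r$ and $n$ be as in Theorem \ref{thm:quadrics}.
\begin{itemize}
\item[(i)] Each $\lambda\in[1/n,1/2]$ is the exponent of uncountably many
points of $\Zli$.
\item[(ii)] If $Z$ contains a real line and its Fano scheme is smooth, the
same is true of each $\lambda\in[1/n,1]$.
\end{itemize}
\end{theorem}

For $d\ge2$, let $K=\bQ(\theta)$ with $\theta^d=2$. We identify
$K\otimes\bR$ with $\bR^d$ through the basis $1,\theta,\dots,\theta^{d-1}$,
so that the norm of $K/\bQ$ becomes a form $\Nm$ of degree $d$ on $\bR^d$.

\begin{theorem}
\label{thm:norm}
Let $r\ge1$. Let $Z\subseteq\bP^{r(d+1)}(\bR)$ consist of the points
$(t:a_1:s_1:\cdots:a_r:s_r)$, with $a_i\in\bR^d$ and $t,s_i\in\bR$, such
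that
\[
 t^{d-1}s_i=\Nm(a_i)\quad(1\le i\le r).
\]
All rational lines of $Z$ lie in the hyperplane $t=0$. For any unbounded
non-decreasing function $\psi\colon[1,\infty)\to[1,\infty)$, uncountably
many $\xi\in\Zli$ satisfy $X^{1-1/d}\cD_\xi(X)\le\psi(X)$ for all large $X$.
\end{theorem}

Thus the weight $X^{1-1/d}$ in Theorem \ref{thm:main} cannot be divided by
any function tending to infinity.

Sections \ref{sec:heights} and \ref{sec:est} prepare the proof of Theorem
\ref{thm:main}, which is given in Section \ref{sec:pencil}. The idea is to
follow, within a pencil of forms vanishing at $\xi$, the member that
vanishes at a given minimal point. We show that it sometimes vanishes on the
line through the next minimal point, and that this vanishing then spreads
backwards to the whole space. Section \ref{sec:construction} gives a
criterion for the existence of points with a prescribed exponent. Theorems
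\ref{thm:exist} and \ref{thm:norm} are proved in Sections \ref{sec:quadrics}
and \ref{sec:norm}.

\section{Preliminaries on heights and forms}
\label{sec:heights}

In this section, forms have degree at most $d$, and implied constants depend
only on $n$ and $d$.

The \emph{height} $H(V)\ge1$ of a non-zero rational subspace $V$ of
$\bR^{n+1}$ is the covolume of $V\cap\bZ^{n+1}$ in $V$. We set $H(0)=1$.
Schmidt's inequality \cite[Chapter I, Lemma 8A]{Sch} states that
\begin{equation}
\label{eq:schmidt}
 H(V+W)\,H(V\cap W)\le H(V)\,H(W).
\end{equation}

For a form $F$ on a subspace $V$ of $\bR^{n+1}$, let $\|F\|$ be the maximum
of $|F|$ on the unit sphere of $V$. By compactness, we have
$\|F\|\,\|G\|\ll\|FG\|$ for forms $F,G$ on $V$. If $F$ has degree $e$, the
mean value theorem gives
\begin{equation}
\label{eq:lip}
 \frac{|F(\ux)|}{\|\ux\|^e}\ll
 \frac{|F(\uy)|}{\|\uy\|^e}+\|F\|\dist([\ux],[\uy])
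\end{equation}
for non-zero $\ux,\uy\in V$. In particular, a form $F$ of degree $d$ on
$\bR^{n+1}$ that vanishes at $\xi$ satisfies
\begin{equation}
\label{eq:value}
 |F(\ux)|\ll\|F\|\,\|\ux\|^{d-1}D_\xi(\ux).
\end{equation}

When $\dim W=1$, the last assertion of the next lemma is close to
\cite[Corollary 9.2]{PR} and to the main lemma of \cite{KM}.

\begin{lemma}
\label{lem:factor}
Let $W\subset V$ be non-zero rational subspaces of $\bR^{n+1}$ with
$\dim V=\dim W+1$. Let $F$ be a form of degree $d$ with integer coefficients
which vanishes on $W$ but not on $V$. Then $F|_V=\ell^mE$ with $1\le m\le d$,
where $\ell$ is a linear form with kernel $W$, the form $E$ does not vanish
on $W$, and both are integer valued on $V\cap\bZ^{n+1}$. Moreover
\[
 \|E\|\ll\|F\|\Big(\frac{H(V)}{H(W)}\Big)^m
 \et
 H(W)\ll\|F\|\,H(V)^d.
\]
\end{lemma}

\begin{proof}
Extend a basis of $W\cap\bZ^{n+1}$ to a basis of $V\cap\bZ^{n+1}$, and let
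$\ell$ be the last coordinate in this basis. Then $\|\ell\|=H(W)/H(V)$. In
these coordinates, $F|_V$ has integer coefficients and is divisible by
$\ell$. This gives the factorization and the first estimate.

The successive minima of $V\cap\bZ^{n+1}$ are at least $1$. So, by
Minkowski's second theorem, $V$ has a basis of integer vectors of norm
$\ll H(V)$. The form $E$ is non-zero at some combination of these vectors
with coefficients in $\{0,\dots,d\}$. Hence $1\ll\|E\|H(V)^{d-m}$, and
therefore $H(W)\le H(W)^m\ll\|F\|H(V)^d$.
\end{proof}

\section{Metrical estimates}
\label{sec:est}

In this section and the next, we have $n\ge3$ and $d\ge2$. The point $\xi$
has $\bQ$-linearly independent coordinates and satisfies
\begin{equation}
\label{eq:hyp}
 \cD_\xi(X)=o(X^{-1+1/d}).
\end{equation}
Like the authors of \cite{MM,NPR}, we apply \eqref{eq:schmidt} to subspaces
spanned by consecutive minimal points.

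Let $i_1<i_2<\cdots$ be the indices $i\ge2$ for which
$\uz_{i-1},\uz_i,\uz_{i+1}$ are linearly independent. There are infinitely
many of them. Put
\begin{gather*}
 \ux_k=\uz_{i_k},\qquad X_k=\|\ux_k\|,\qquad L_k=D_\xi(\ux_k),\\
 P_k=\Span{\ux_k,\ux_{k+1}},\qquad H_k=H(P_k),\qquad N_k=X_k/H_k.
\end{gather*}
We have $P_k=\Span{\uz_i,\uz_{i+1}}$ whenever $i_k\le i<i_{k+1}$. So
$P_{k-1}\cap P_k=\Span{\ux_k}$, a subspace of height $X_k$, and every tail
of $(\ux_k)$ spans $\bR^{n+1}$.

\begin{lemma}
\label{lem:basic}
As $k\to\infty$, we have
\[
 H_{k-1}^d=o(X_k),\qquad L_kH_k^{d-1}=o(1)\et H_k\le2X_{k+1}L_k.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, we have $D_\xi(\uz_i)=o(\|\uz_{i+1}\|^{-1+1/d})$. The
triangle inequality for $\dist$ gives
\[
 H(\Span{\uz_i,\uz_{i+1}})\le\|\uz_i\wedge\uz_{i+1}\|
 \le2\|\uz_{i+1}\|D_\xi(\uz_i).
\]
Take $i=i_k-1$ to get the first estimate, and $i=i_k$ to get the other two.
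\end{proof}

The next lemma is the only place where we need $n\ge3$.

\begin{lemma}
\label{lem:index}
Suppose that $N_k\ge1$ for all large $k$. Then there are infinitely many $k$
such that
\begin{equation}
\label{eq:good}
 N_k^dN_{k+1}^{d-1}\le H_k^{d-1}\et N_k^{2d-3}\le X_k.
\end{equation}
\end{lemma}

\begin{proof}
We consider only indices so large that $N_k\ge1$ and $H_{k-1}^d\le X_k$. The
subspace $\Pi_k=P_{k-1}+P_k$ has dimension $3$. Let $A_k$ be its height. By
\eqref{eq:schmidt}, we have
\begin{equation}
\label{eq:A}
 A_kN_k\le H_{k-1},\quad\text{hence}\quad
 A_k^dN_k^{d-1}\le X_k/N_k=H_k.
\end{equation}
In particular $A_k^2\le A_k^d\le H_k$. If $\Pi_k\ne\Pi_{k+1}$, these two
subspaces meet in $P_k$, and \eqref{eq:schmidt} gives
$A_{k+1}\ge H_k/A_k\ge A_k$. So we have $A_{k+1}\ge A_k$ in all cases.

Since $n\ge3$, there are arbitrarily large $k$ with $\Pi_k\neq\Pi_{k+1}$.
For such $k$, we have $A_{k+2}\ge A_{k+1}\ge H_k/A_k$, and the first
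inequality of \eqref{eq:A} yields
\[
 N_{k+1}\le A_k\et \frac{N_{k+2}}{H_{k+1}}\le\frac{A_k}{H_k}.
\]
It follows that
\[
 \frac{N_{k+1}^dN_{k+2}^{d-1}}{H_{k+1}^{d-1}}
 \le\frac{A_k^{2d-1}}{H_k^{d-1}}
 \et
 N_{k+1}^{2d-3}\le A_k^{d^2}\le H_k^d\le X_{k+1}.
\]
So the index $k+1$ satisfies \eqref{eq:good} if $A_k^{2d-1}\le H_k^{d-1}$.
This condition holds when $d\ge3$, because then $2d-1\le d(d-1)$.

There remains the case where $d=2$ and $A_k^3>H_k$. By \eqref{eq:A}, we then
have
\[
 N_k^2N_{k+1}\le(H_k/A_k^2)^2A_k<H_k.
\]
As $N_k\le X_k$, the index $k$ itself satisfies \eqref{eq:good}.
\end{proof}

\section{Common zeros of a pencil of forms}
\label{sec:pencil}

We now prove Theorem \ref{thm:main}. Suppose that both of its conclusions
fail. Then \eqref{eq:hyp} holds and we may use the notation of Section
\ref{sec:est}. As $I$ has finite dimension, some form $F_1\in I$ is non-zero
on $P_k$ for infinitely many $k$. Choose $F_2\in I$ not proportional to
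$F_1$. We may assume that both forms have integer coefficients. Implied
constants may now depend on them.

Suppose that $F_1(\ux_k)=0$ but that $F_1$ does not vanish on $P_{k-1}$.
Lemma \ref{lem:factor} then gives $X_k\ll H_{k-1}^d$, which is false for
large $k$ by Lemma \ref{lem:basic}. So, for large $k$, the equality
$F_1(\ux_k)=0$ implies that $F_1$ vanishes on $P_{k-1}$, and in particular
at $\ux_{k-1}$. If this equality held infinitely often, $F_1$ would
therefore vanish on all but finitely many $P_k$. Hence $F_1(\ux_k)\ne0$ for
all large $k$, and we consider only such indices.

Put $Q_k=X_k^{d-1}L_k$. By \eqref{eq:value} and Lemma \ref{lem:basic}, we
have
\begin{equation}
\label{eq:Q}
 1\le|F_1(\ux_k)|+|F_2(\ux_k)|\ll Q_k=o(N_k^{d-1}).
\end{equation}
Thus $N_k$ tends to infinity. Define
\[
 G_k=F_2(\ux_k)F_1-F_1(\ux_k)F_2.
\]
This is a non-zero form with integer coefficients and $\|G_k\|\ll Q_k$. It
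vanishes at $\xi$. Up to a scalar factor, it is the only form in the pencil
$\Span{F_1,F_2}$ that vanishes at $\ux_k$.

\subsection*{Step 1: For large $k$, the form $G_k$ does not vanish on $P_k$}

For $j\le k$, put $V_{j,k}=P_j+\cdots+P_k$. When $j<k$, either
$V_{j,k}=V_{j,k-1}$ or $V_{j,k-1}\cap P_k=\Span{\ux_k}$. In the second case,
\eqref{eq:schmidt} gives $H(V_{j,k})\le H(V_{j,k-1})/N_k$. By induction on
$k$, we obtain
\[
 H(V_{j,k})\le H_j\quad\text{for all large $j$ and all $k\ge j$.}
\]

Suppose that $G_j$ vanishes on $W=V_{j,k}$ but not on $V=V_{j-1,k}$. Then
$\dim V=\dim W+1$ and $W\cap P_{j-1}=\Span{\ux_j}$, so that
$H(V)\le H(W)H_{j-1}/X_j$. Lemma \ref{lem:factor} yields
\[
 1\ll Q_j\frac{H(V)^d}{H(W)}
 \le Q_jH_j^{d-1}\frac{H_{j-1}^d}{X_j^d}
 =L_jH_j^{d-1}\cdot\frac{H_{j-1}^d}{X_j}.
\]
The right hand side is independent of $k$, and it tends to $0$ as
$j\to\infty$ by Lemma \ref{lem:basic}.

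So there is an index $k_0$ with the following property. If $k_0<j\le k$ and
$G_j$ vanishes on $V_{j,k}$, then $G_j$ vanishes on $V_{j-1,k}$. In that
case $G_j(\ux_{j-1})=0$, so $G_{j-1}$ is proportional to $G_j$ and it too
vanishes on $V_{j-1,k}$. By descending induction on $j$, if $G_k$ vanishes
on $P_k=V_{k,k}$, then $G_{k_0}$ vanishes on $V_{k_0,k}$. This is impossible
for large $k$, because then $V_{k_0,k}=\bR^{n+1}$.

\subsection*{Step 2: Dividing by the root $\ux_k$}

Let $k$ be large. By Step 1, we may apply Lemma \ref{lem:factor} to $G_k$
with $W=\Span{\ux_k}$ and $V=P_k$. We get
\[
 G_k|_{P_k}=\ell^mE\quad\text{with}\quad
 |E(\ux_k)|\ge1\et\|E\|\ll Q_kN_k^{-m}.
\]
If $m=d$, then $E$ is a constant and $N_k^d\ll Q_k$, against \eqref{eq:Q}.
So $1\le m\le d-1$. As $\ell(\ux_{k+1})$ is a non-zero integer,
\eqref{eq:value} gives
\[
 |E(\ux_{k+1})|\le|G_k(\ux_{k+1})|\ll Q_kQ_{k+1}.
\]
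We also have $\dist([\ux_k],[\ux_{k+1}])\le2L_k/X_k=2Q_k/X_k^d$. Applying
\eqref{eq:lip} to $E$, we find
\[
 1\ll\Big(\frac{X_k}{X_{k+1}}\Big)^{d-m}Q_kQ_{k+1}+\frac{Q_k^2}{(N_kX_k)^m}
 \le\frac{X_k}{X_{k+1}}Q_kQ_{k+1}+\frac{Q_k^2}{N_kX_k}.
\]
By Lemma \ref{lem:basic}, we have
$X_k/X_{k+1}\le2N_kL_k=o(N_k/H_k^{d-1})$. Together with \eqref{eq:Q}, this
shows that
\[
 \frac{N_k^dN_{k+1}^{d-1}}{H_k^{d-1}}+\frac{N_k^{2d-3}}{X_k}
\]
tends to infinity with $k$. But Lemma \ref{lem:index} says that this sum is
at most $2$ for infinitely many $k$. This contradiction proves Theorem
\ref{thm:main}. \qed

\section{Construction of points with a given exponent}
\label{sec:construction}

Let $\varphi\colon[1,\infty)\to(0,\infty)$ have a positive lower bound on
each bounded interval. For $1\le T\le T'$ and $\xi\in\bP^n(\bR)$, put
\begin{equation}
\label{eq:M}
 M_{T,T'}(\xi)=\sup_{T\le X\le T'}\frac{\cD_\xi(X)}{\varphi(X)}
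 \et
 M_T(\xi)=\sup_{X\ge T}\frac{\cD_\xi(X)}{\varphi(X)}.
\end{equation}
Since $|\cD_\xi(X)-\cD_\eta(X)|\le X\dist(\xi,\eta)$, the function
$M_{T,T'}$ is continuous. So $M_T$ is lower semicontinuous, with values in
$[0,\infty]$.

The following criterion is a form of Khintchine's construction of singular
vectors, as developed in \cite{KMW,P}. The use of the intermediate value
theorem to prescribe the quality of approximation follows Agin and Weiss
\cite{AW}. By a conic we mean the non-empty set of real points of a smooth
plane conic.

\begin{proposition}
\label{prop:crit}
Let $Z\subseteq\bP^n(\bR)$ be a compact real analytic submanifold, no
non-empty open subset of which lies in a hyperplane. Let $\cC$ be a
non-empty family of curves in $Z$. Suppose that they are all rational lines,
in which case put $e=1$, or all conics in rational planes, in which case put
$e=2$. Assume the following for each $C\in\cC$ and each open subset $U$ of
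$Z$ meeting $C$.
\begin{itemize}
\item[(a)] For each hyperplane $\Lambda$, some member of $\cC$ meets
$C\cap U$ and is not contained in $\Lambda$.
\item[(b)] Consider the paths in $U$ which start on $C$ and lie in a finite
union of members of $\cC$. The closure of the set of their end points
contains a non-empty open subset of $Z$.
\end{itemize}
Then each $\lambda\in[1/n,1/e]$ is the exponent of uncountably many points
of $\Zli$.
\end{proposition}

\begin{proof}
By the theorem of Kleinbock and Margulis \cite{KMa}, an analytic manifold
such as $Z$ is extremal. In particular, almost all of its points lie in
$\Zli$ and have exponent $1/n$. So we may assume that $\lambda>1/n$.

Take $\varphi(X)=X^{-\lambda}\log(3X)$ in \eqref{eq:M}. Let $C\in\cC$.
Minkowski's theorem, applied in the rational subspace spanned by $C$, gives
$\cD_\xi(X)\ll_CX^{-1/e}$ for all $\xi\in C$. Hence $M_T$ tends to $0$
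uniformly on $C$ as $T\to\infty$. Since $M_T=\max\{M_{T,T'},M_{T'}\}$, it
follows that $M_T$ is continuous on any finite union of members of $\cC$.

Fix $T_0$ so large that the set
\[
 S=\Big\{\xi\in\bigcup_{C\in\cC}C\,;\,M_{T_0}(\xi)<1\Big\}
\]
is not empty. It meets each $C\in\cC$ in an open subset of $C$. Its closure
$\overline S$ is a compact subset of $Z$ on which $M_{T_0}\le1$. We claim
that, for each hyperplane $\Lambda$ and each $T\ge T_0$, the open subsets
\[
 \overline S\setminus\Lambda\et\{\xi\in\overline S\,;\,M_T(\xi)>1/2\}
\]
of $\overline S$ are dense in $\overline S$.

To see this, let $U$ be an open neighborhood in $Z$ of a point $\eta\in S$,
and let $C\in\cC$ contain $\eta$. After shrinking $U$, we have
$C\cap U\subseteq S$. By (a), there is $C'\in\cC$, not contained in
$\Lambda$, such that $C'\cap S\cap U$ is a non-empty open subset of $C'$. As
$C'\cap\Lambda$ is finite, $S\cap U$ is not contained in $\Lambda$.

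For the second set, we may increase $T$ so that $M_T<1/2$ on $C$. We then
shrink $U$ around $\eta$ so that $M_{T_0,T}<1$ on $U$. The open set provided
by (b) contains a point of exponent $1/n$, and $M_T$ is infinite at that
point. By lower semicontinuity, one of the paths in (b) ends at a point
where $M_T>1$. This path passes through a point where $M_T=3/4$, and that
point belongs to $S\cap U$. This proves the claim.

By Baire's theorem, the points of $\overline S$ which lie in no rational
hyperplane and satisfy $M_T>1/2$ for all integers $T\ge T_0$ form a dense
$G_\delta$ subset of $\overline S$. This subset is uncountable, because the
claim shows that single points are nowhere dense in $\overline S$. Each of
its points satisfies $\cD_\xi(X)\le\varphi(X)$ for $X\ge T_0$, and
$\cD_\xi(X)>\varphi(X)/2$ for arbitrarily large $X$. So its exponent is
$\lambda$.
\end{proof}

\begin{cor}
\label{cor:spheres}
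Let $n\ge4$ and $2\le m\le n-2$. The product of spheres
\[
 t_1^2+\cdots+t_m^2=t_{m+1}^2+\cdots+t_n^2=t_0^2
\]
has spectrum $[1/n,1/2]$.
\end{cor}

\begin{proof}
This set $\Sigma\times\Sigma'$ contains no line, so Theorem \ref{thm:main}
gives the upper bound. Let $\cC$ consist of the products of a rational point
of one factor with a circle of the other factor passing through three
rational points. The members of $\cC$ through a rational point $(p,p')$ have
dense union in $(\Sigma\times\{p'\})\cup(\{p\}\times\Sigma')$, a set which
lies in no hyperplane. This gives (a). Moving along a short arc in one
factor and then in the other gives (b).
\end{proof}

\section{Conics and lines on intersections of quadrics}
\label{sec:quadrics}

In this section we prove Theorem \ref{thm:exist}. Let $\uq=(q_1,\dots,q_r)$
be the forms defining $Z$, and let $Z_\bC$ be their zero set in
$\bP^n(\bC)$. Define $\ub=(b_1,\dots,b_r)$ by
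$\ub(\ux,\uy)=\uq(\ux+\uy)-\uq(\ux)-\uq(\uy)$.

We use two standard facts. A smooth complete intersection of quadrics of
positive dimension is irreducible and lies in no hyperplane. On a smooth
irreducible variety over $\bR$, any non-empty open set of real points is
Zariski dense. In particular, $Z$ is a manifold of the type required in
Proposition \ref{prop:crit}.

We also note that the kernel of a non-zero complex linear combination $q$ of
$q_1,\dots,q_r$ has dimension at most $r-1$. Indeed, complete $q$ to a basis
of their span. A larger kernel would contain a non-trivial common zero of
the other $r-1$ forms, and this would be a singular point of $Z_\bC$.

We say that vectors $\uw_1,\dots,\uw_m$ are \emph{free} if the $rm$ linear
forms $b_i(\uw_j,\cdot)$ are linearly independent. This is an open
condition. When it holds, we also call the span of the vectors free. For a
line of $Z_\bC$, this is the usual notion: it means that the normal bundle
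is globally generated. As we work in characteristic zero, there is a
non-empty Zariski open subset $Z^\circ$ of $Z_\bC$ such that all lines of
$Z_\bC$ meeting $Z^\circ$ are free \cite[II.3.10--3.11]{Ko}.

For $[\uy]\in Z_\bC$, put
\[
 \uy^\perp=\{\uv\in\bC^{n+1}\,;\,\ub(\uy,\uv)=0\}
 \et
 \Gamma_\uy=\{\uv\in\uy^\perp\,;\,\uq(\uv)=0\}.
\]
The cone $\Gamma_\uy$ is the union of the lines of $Z_\bC$ through $[\uy]$.
If $[\uy]\in Z^\circ$, these lines are free, and so $\uq$ defines a smooth
complete intersection in $\bP(\uy^\perp/\bC\uy)\cong\bP^{n-r-1}$. Then
$\Gamma_\uy$ is irreducible of dimension $n+1-2r$, and it spans $\uy^\perp$.

\begin{lemma}
\label{lem:plane}
Let $[\uy]\in Z^\circ$ and $\uv\in\Gamma_\uy\setminus\bC\uy$. For each $\uu$
in some non-empty Zariski open subset of $\Gamma_\uy$, the vectors
$\uy,\uv,\uu$ are free and $\ub(\uv,\uu)\ne0$.
\end{lemma}

\begin{proof}
The vectors $\uy,\uv$ are free. If $\uy,\uv,\uu$ are not, then
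$b(\uu,\cdot)$ lies in the span of the $2r$ forms $b_i(\uy,\cdot)$ and
$b_i(\uv,\cdot)$ for some non-zero combination $b$ of $b_1,\dots,b_r$. Such
$\uu$ form an algebraic set of dimension at most $(r-1)+2r+(r-1)$, which is
less than $n+1-2r$. Moreover $\ub(\uv,\cdot)$ does not vanish on
$\uy^\perp$, so it does not vanish on $\Gamma_\uy$.
\end{proof}

The next lemma gathers the known arithmetic results that we need.

\begin{lemma}
\label{lem:dense}
\leavevmode
\begin{itemize}
\item[(i)] Consider $s$ rational quadratic forms, all of whose non-trivial
complex linear combinations have rank at least $2s^2+3s$. Then each of their
non-singular real common zeros is a limit of rational common zeros.
\item[(ii)] The rational points of $Z^\circ$ are dense in $Z$. If
$[\uy]\in Z^\circ$ is rational, the rational vectors of $\Gamma_\uy$ are
dense in its set of real vectors.
\end{itemize}
\end{lemma}

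\begin{proof}
(i) Let $V^*$ be the set where the differentials of the forms are linearly
dependent. It is the union of the kernels of their non-trivial combinations.
So its codimension is at least $2s^2+3s-(s-1)>2s(s+1)$. Under this
condition, Birch's theorem \cite{B} gives a rational zero in any box around
a non-singular real zero, provided that there is a non-singular $p$-adic
zero for each prime $p$. To check this proviso, choose a rational subspace
of dimension $2s(s+1)+1$ which meets $V^*$ only at $0$. By Leep \cite{Le},
any $s$ quadratic forms over $\bQ_p$ in more than $2s(s+1)$ variables have a
non-trivial common zero. Such a zero in the chosen subspace is non-singular.

(ii) Both assertions concern a smooth complete intersection of $r$ quadrics
in at least $n-r$ variables. If $r\ge3$, all non-trivial combinations have
rank at least $n-2r+1\ge2r^2+3r$, so (i) applies. If $r=2$, there are at
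least $9$ variables. In that range, a smooth intersection of two quadrics
has $p$-adic points for all $p$ \cite{De}, and it satisfies the Hasse
principle and weak approximation \cite[Theorem A]{CSS}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:exist} (i)}

We call a conic of $Z$ \emph{good} if its span is free and if, on this span,
$\uq=f\uc$ with $\uc\in\bR^r\setminus\{0\}$ and $f$ a non-degenerate
indefinite quadratic form. Let $\cC$ be the family of good conics which lie
in a rational plane and have a rational point. We check that Proposition
\ref{prop:crit} applies to $\cC$.

\subsubsection*{Step 1: Existence of a good conic}
We smooth a pair of conjugate lines, in the manner of Koll\'ar \cite{Ko2}.
Let $\uy$ be a real vector with $[\uy]\in Z^\circ$. The pairs
$(\uw,\bar\uw)$, with $\uw$ a smooth point of $\Gamma_\uy$, form a totally
real submanifold of maximal dimension in $\Gamma_\uy\times\Gamma_\uy$. So
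they are Zariski dense in this product. By Lemma \ref{lem:plane}, there is
$\uw_0\in\Gamma_\uy$ such that $\uy,\uw_0,\bar\uw_0$ are free and
$\ub(\uw_0,\bar\uw_0)\ne0$.

The map $\uw\mapsto(\uq(\uw),\ub(\uy,\uw))$ is a submersion at $\uw_0$. So,
for small real $\epsilon\neq0$, the implicit function theorem provides $\uw$
near $\uw_0$ with
\[
 \uq(\uw)=0\et\ub(\uy,\uw)=\epsilon\,\ub(\uw,\bar\uw).
\]
For $s\in\bR$ and $t\in\bC$, we then have
\[
 \uq(s\uy+t\uw+\bar t\,\bar\uw)
 =\big(|t+\epsilon s|^2-\epsilon^2s^2\big)\,\ub(\uw,\bar\uw).
\]
The vector $\ub(\uw,\bar\uw)$ is real and non-zero, so this gives a good
conic.

\subsubsection*{Step 2: Rational deformations}
Let $[\uy]\ne[\uu]$ be points of a good conic $C$, and let $\uy_m\to\uy$ and
$\uu_m\to\uu$ be sequences of rational zeros of $\uq$. We show that, for
large $m$, there are conics $C_m\in\cC$ through $[\uy_m]$ and $[\uu_m]$
which converge to $C$.

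We have $\ub(\uy,\uu)\ne0$, say $b_r(\uy,\uu)\neq0$. The rational forms
\[
 q_{i,m}=q_i-\frac{b_i(\uy_m,\uu_m)}{b_r(\uy_m,\uu_m)}\,q_r\quad(1\le i<r)
\]
vanish on $\Span{\uy_m,\uu_m}$. Their limits vanish on the span
$\Span{\uy,\uu,\uv}$ of $C$. Denote their bilinear forms by $b_{i,m}$ and
consider the equations
\[
 b_{i,m}(\uy_m,\uv_m)=b_{i,m}(\uu_m,\uv_m)=q_{i,m}(\uv_m)=0
 \quad(1\le i<r).
\]
Since $\uy,\uu,\uv$ are free, $\uv$ is a non-singular solution of the limit
system. So there are non-singular real solutions $\uv_m\to\uv$.

The linear equations define a rational subspace of codimension $2(r-1)$. On
it, each non-trivial combination of the $q_{i,m}$ has rank at least
\[
 (n+2-r)-4(r-1)\ge2(r-1)^2+3(r-1).
\]
By Lemma \ref{lem:dense} (i), we may therefore take $\uv_m$ rational. On
$\Span{\uy_m,\uu_m,\uv_m}$, all the $q_i$ are multiples of $q_r$. For large
$m$, this subspace is free, and $q_r$ is non-degenerate and indefinite on
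it. So it cuts $Z$ along the required conic $C_m$.

\subsubsection*{Step 3: Conclusion}
By the first two steps and Lemma \ref{lem:dense} (ii), the family $\cC$ is
not empty. Let $C\in\cC$ meet an open set $U$. Choose a rational point
$[\uy]$ of $C$ and another point $[\uu]$ joined to it by an arc of
$C\cap U$. We apply Step 2 with $\uy_m=\uy$. It shows that each rational
point of $Z$ close enough to $[\uu]$ is joined to $[\uy]$, within $U$, by an
arc of a member of $\cC$. These points are dense in a neighborhood of
$[\uu]$ in $Z$, and so they lie in no single hyperplane. This gives both (a)
and (b). \qed

\subsection*{Proof of Theorem \ref{thm:exist} (ii)}

The Fano scheme is connected because $2n-2-3r$ and $n-2-r$ are positive
\cite[Th\'eor\`eme 2.1]{DM}. It is smooth and has a real point, so its real
points are Zariski dense. The free lines form a non-empty Zariski open
subset of it. Hence $Z$ contains a free real line. This is all that we use
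from the hypotheses of (ii).

Let $\cC$ be the family of rational lines of $Z$ which meet $Z^\circ$. It
has the following property.
\begin{itemize}
\item[($*$)] Let $\Span{\uy,\uv}$ be a free real line of $Z$, and let
$\uy_m\to\uy$ be rational vectors with $[\uy_m]\in Z^\circ$. Then there are
rational vectors $\uv_m\to\uv$ with $\Span{\uy_m,\uv_m}\in\cC$ for large $m$.
\end{itemize}
Indeed, the implicit function theorem gives real solutions $\uv_m\to\uv$ of
$\ub(\uy_m,\uv_m)=\uq(\uv_m)=0$, and Lemma \ref{lem:dense} (ii) lets us take
them rational. In particular $\cC$ is not empty. Now let $C\in\cC$ meet an
open set $U$. The rational points of $C\cap Z^\circ$ are dense in $C$.

Let $\Lambda$ be a hyperplane. It contains $\uy^\perp$ only if its equation
is a combination of the forms $b_i(\uy,\cdot)$. As $C$ is free, this happens
for at most one point $[\uy]\in C$. Choose a rational point $[\uy]$ of
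$C\cap U\cap Z^\circ$ for which it does not. The cone $\Gamma_\uy$ has
smooth real points, coming from $C$. So its rational vectors are Zariski
dense in it, and they span $\uy^\perp$. Hence some member of $\cC$ through
$[\uy]$ is not contained in $\Lambda$. This proves (a).

For (b), choose distinct rational points $[\uy],[\uv]$ of $C\cap Z^\circ$
joined by a segment in $C\cap U$. The real vectors of $\Gamma_\uv$ are
Zariski dense in it. So Lemma \ref{lem:plane} provides a real
$\uu\in\Gamma_\uv$ such that $\uy,\uv,\uu$ are free. After adding a large
multiple of $\uv$ to $\uu$, we may assume that a segment from $[\uv]$ to
$[\uu]$ lies in $U$.

Let $\uu'$ be any real zero of $\uq$ near $\uu$. By the implicit function
theorem, there is a real $\uv'$ near $\uv$ with
\[
 \ub(\uy,\uv')=\ub(\uu',\uv')=\uq(\uv')=0.
\]
By Lemma \ref{lem:dense} (ii), it is a limit of rational vectors
$\uv_m\in\Gamma_\uy$, and we have $[\uv_m]\in Z^\circ$ for large $m$. By
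($*$), there are rational vectors $\uu_m\to\uu'$ with
$\Span{\uv_m,\uu_m}\in\cC$. If $\uu'$ is close enough to $\uu$ and $m$ is
large, the broken line through $[\uy],[\uv_m],[\uu_m]$ lies in $U$. This
proves (b), and Proposition \ref{prop:crit} applies with $e=1$. \qed

\section{Graphs of norm forms}
\label{sec:norm}

We end with the proof of Theorem \ref{thm:norm}. A rational line of $Z$ not
contained in $t=0$ has an affine parametrization over $\bQ$ in the chart
$t=1$. It gives identities $s_i+xs_i'=\Nm(a_i+xa_i')$ in a variable $x$. The
coefficient of $x^d$ shows that $\Nm(a_i')=0$. Hence $a_i'=0$, and then
$s_i'=0$, for each $i$. So there is no such line.

For $a=(a_1,\dots,a_r)\in(\bR^d)^r$, put
\[
 \sigma(a)=(1:a_1:\Nm(a_1):\cdots:a_r:\Nm(a_r))\in Z.
\]
Take $\varphi(X)=\psi(X)X^{-1+1/d}$ in \eqref{eq:M}. Since $\cD_\xi(X)=0$
for large $X$ when $\xi$ is rational, we may fix $T_0$ such that
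\[
 S=\{a\in(K^\times)^r\,;\,M_{T_0}(\sigma(a))<1\}
\]
is not empty. Let $\tau_{i,x}$ be the linear map which multiplies $a_i$ by
$1+x\theta$ and leaves the other components unchanged.

\begin{lemma}
\label{lem:norm}
Let $a\in S$ and $1\le i\le r$. Then $\tau_{i,1/m}(a)\in S$ for each large
integer $m$.
\end{lemma}

\begin{proof}
Since $\Nm(1+x\theta)=1-2(-x)^d$, we have
\[
 \sigma(\tau_{i,x}(a))=[\uy+x\uv+x^d\uu]
\]
for integer vectors $\uy,\uv,\uu$ independent of $x$. The first coordinate
of $\uy$ is non-zero, while those of $\uv$ and $\uu$ are zero. Let $\xi_m$
be this point for $x=1/m$, and put $c=\|\uy\|+\|\uv\|+\|\uu\|$. The non-zero
integer vectors
\[
 \uy,\qquad m\uy+\uv,\qquad m^d\uy+m^{d-1}\uv+\uu
\]
have norms at most $c$, $cm$ and $cm^d$. The values of $D_{\xi_m}$ at these
vectors are at most $c/m$, $c/m^{d-1}$ and $0$. Hence
\[
 \cD_{\xi_m}(X)\le c^2X^{-1+1/d}
 \quad\text{for all $X\ge c$ and all $m\ge1$.}
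\]
Choose $T\ge\max\{c,T_0\}$ with $\psi(T)>c^2$. Then $M_T(\xi_m)<1$ for all
$m$. As $\xi_m$ tends to $\sigma(a)$, we also have $M_{T_0,T}(\xi_m)<1$ for
large $m$.
\end{proof}

Let $U$ be an open subset of $(\bR^d)^r$ meeting $S$, and let $J$ be the
ideal of real polynomials vanishing on $S\cap U$. We claim that $J=0$. For
$p\in J$ and $a\in S\cap U$, the lemma shows that the polynomial
$x\mapsto p(\tau_{i,x}(a))$ has infinitely many roots. So
$p\circ\tau_{i,x}\in J$ for all $i$ and all $x\in\bR$. Iterating, we find
that $p$ vanishes at the point with components
\[
 a_i\prod_{j=1}^d(1+x_{ij}\theta)\quad(1\le i\le r)
\]
for all real $x_{ij}$, and therefore for all complex $x_{ij}$. As
$\theta^d=2$, each element of $K\otimes\bC$ can be written
$1+c_1\theta+\cdots+c_d\theta^d$ with $c_j\in\bC$. So it is a product of $d$
factors $1+x\theta$ with $x\in\bC$. Since the $a_i$ are invertible, we
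conclude that $p=0$.

Thus the zero set of any non-zero polynomial is nowhere dense in the closure
$\overline S$ of $S$. By Baire's theorem, uncountably many
$a\in\overline S$ have algebraically independent coordinates over $\bQ$. For
such $a$, we have $\sigma(a)\in\Zli$, because the coordinates of $\sigma$
are linearly independent polynomials. We also have $M_{T_0}(\sigma(a))\le1$
by lower semicontinuity. This proves Theorem \ref{thm:norm}. With $r\ge2$
and $\psi(X)=\log(3X)$, it gives the last assertion of Theorem
\ref{thm:degree}.

\end{document}
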